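# Cyclic subsets of regular Dirac graphs: a short proof via fractional matchings

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A vertex set $S$ of a graph $G$ is *cyclic* if some cycle of $G$ has vertex set exactly $S$. Let $p(G)$ be the proportion of vertex subsets that are cyclic. Erdős and Faudree [2] asked whether $p(G)$ is bounded away from zero for $(n+1)$-regular graphs on $2n$ vertices.

Let $\mathcal G_n$ be the family of graphs obtained from $K_{n-1,n+1}$ by adding a 2-factor inside the larger part. Draganić, Keevash and Müyesser [1] proved that, for large $n$, the minimisers of $p(G)$ lie in $\mathcal G_n$, and that the minimum is $\frac12+\frac{3}{2\sqrt{\pi n}}+O(n^{-3/2})$. Theirs is the only proof I know. I could not search the literature, and the other references are cited from memory or from [1].

We give a short proof of a stronger statement. Let $Z$ be a random variable with $Z+n\sim\operatorname{Bin}(2n,\frac12)$, and put
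$$
P_n=\mathbb P(Z\ge -1)=\frac12+\frac{3}{2\sqrt{\pi n}}+O(n^{-3/2}),
\qquad
g_n=4^{-n}\binom{2n-2}{n-2}=\frac{1+o(1)}{4\sqrt{\pi n}}.
$$
The asymptotics follow from Stirling's formula.

**Theorem.** *There is $\eta_n=\exp(-\Omega(n^{0.1}))$ such that the following holds for all large $n$ and all $(n+1)$-regular graphs $G$ on $2n$ vertices.*

1. *If $G\in\mathcal G_n$, then $P_n-\eta_n\le p(G)\le P_n$.*
2. *If $G\notin\mathcal G_n$, then $p(G)\ge P_n+g_n-\eta_n$.*

*In particular, $p(G)>\frac12$, and every minimiser of $p(G)$ lies in $\mathcal G_n$.*

**What is new.** The main new ingredient is a single parameter: the largest total weight of a fractional matching whose edge weights are all small. Duality gives a product inequality for this parameter on the two sides of a cut. König's theorem converts the parameter into linear forests in a random subset. These forests are large enough that a telescoping binomial identity gives the exact result directly.

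This replaces the linear arboricity theorem, the Gaussian optimisation, the intermediate asymptotic theorem and the second-order case analysis of [1]. Our reduction to almost bipartite graphs also needs no regularity lemma, no classification of Dirac graphs and no separate Hamiltonicity argument for two near-cliques. As a by-product we obtain the gap $g_n$, which is sharp (see the final remark).

**What is borrowed.** No result of [1] is used, but two of its ideas are: correcting the imbalance of a cut by a linear forest, and a product inequality for vertex covers, of which Lemma 1 is a fractional, error-tolerant version. Chaining matchings between random layers is a standard device. The identity in Lemma 3 goes back to de Moivre. Lemma 6 uses Ore's exchange argument in the bipartite form of Moon and Moser [5]. Adjusting a cut by moving vertices is also standard; see [3].

## 2. Conventions and tools

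Throughout, $G$ is an $(n+1)$-regular graph on a set $V$ of $2n$ vertices, $n$ is large, and $S$ is a uniformly random subset of $V$. All implied constants are absolute. A quantity is *negligible* if it is at most $\exp(-\Omega(n^{0.1}))$. An event holds *with very high probability* (wvhp) if its complement has negligible probability. The intersection of polynomially many such events also holds wvhp.

For $U\subseteq V$, let $e(U)$ be the number of edges inside $U$, and let $d(v,U)=|N(v)\cap U|$. Let $\ell(U)$ be the largest number of edges in a *linear forest* (a union of vertex-disjoint paths) in $G[U]$.

A *cut* is a partition $(A,B)$ of $V$. We always write $|A|=n+k$ and $|B|=n-k$. Summing degrees on each side gives
$$
e(A)-e(B)=(n+1)k. \tag{1}
$$
Once a cut is fixed, we realise $Z$ as
$$
Z=|S\cap A|+|B\setminus S|-n=|S\cap A|-|S\cap B|-k.
$$
For distinct $u,v\in B$, the first expression shows that
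$$
\mathbb P(Z=-2\text{ and }u,v\in S)=g_n. \tag{2}
$$
In particular, $\mathbb P(Z\ge-2)\ge P_n+g_n$.

Besides linear programming duality, we use three classical results.

- **König's theorem.** In a bipartite graph, a largest matching and a smallest vertex cover have the same size.
- **Nash-Williams' theorem [6].** A 2-connected graph on $m$ vertices with minimum degree $\delta\ge(m+2)/3$ is Hamiltonian or has an independent set of size greater than $\delta$.
- **Bounded differences [4].** If $f$ is a function of independent random variables, and changing the $i$th variable changes $f$ by at most $c_i$, then $\mathbb P(|f-\mathbb Ef|\ge t)\le2\exp(-2t^2/\sum c_i^2)$.

By the last result, each fixed $U\subseteq V$ wvhp satisfies
$$
\big||S\cap U|-|U|/2\big|\le n^{0.6}. \tag{3}
$$

## 3. Fractional matchings and linear forests

For $U\subseteq V$, let $\mu(U)$ be the maximum of $\sum_e w_e$ over all weightings of the edges of $G[U]$ such that
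$$
0\le w_e\le n^{-0.1}\quad\text{for every edge }e,
\qquad
\sum_{e\ni v}w_e\le1\quad\text{for every }v\in U.
$$

**Lemma 1.** *Let $(A,B)$ be a cut with $k\ge0$, and put $a=\mu(A)$ and $b=\mu(B)$. Then*
$$
n+1\le(a+1)(b+k+1)+(a+b)n^{0.1}.
$$

*Proof.* By duality, $\mu(U)$ is the minimum of $\sum_v x_v+n^{-0.1}\sum_e z_e$ over nonnegative $x,z$ satisfying $x_u+x_v+z_{uv}\ge1$ for every edge $uv$ of $G[U]$. Take optimal solutions for $A$ and for $B$. Optimality gives $x_v\le1$ for all $v$. Put $\alpha=\sum_{v\in A}x_v\le a$ and $\beta=\sum_{v\in B}x_v\le b$.

The quantity $1-x_u-x_v$ is at most $z_{uv}$ for an edge inside a side, and at most $(1-x_u)(1-x_v)$ for an edge across the cut. By regularity,
$$
(n+1)(n-\alpha-\beta)=\sum_{uv\in E(G)}(1-x_u-x_v)
\le(n+k-\alpha)(n-k-\beta)+\sum_e z_e.
$$
This rearranges to
$$
n+1\le(\alpha-k+1)(\beta+k+1)+\sum_e z_e.
$$
Since $k\ge0$ and $\sum_e z_e\le(a+b)n^{0.1}$, the lemma follows. ∎

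**Lemma 2.** *For each fixed $U\subseteq V$, wvhp $\ell(S\cap U)\ge\frac34\mu(U)-n^{0.1}$.*

*Proof.* We may assume that $\mu:=\mu(U)\ge n^{0.1}$. Fix an optimal weighting $w$. Generate $S$ by giving the vertices independent uniform labels in $\{1,\dots,10\}$ and keeping those with label at most $5$. Let $U_i$ be the set of vertices of $U$ with label $i$. We apply bounded differences twice.

- The weight of the edges from a given $v\in U$ to a given $U_i$ has mean at most $0.1$. The sum of squared differences is at most $\sum_u w_{uv}^2\le n^{-0.1}$. So wvhp all these weights are at most $0.101$.
- The weight of the edges between $U_i$ and $U_{i+1}$ has mean $0.02\mu$. The sum of squared differences is at most $\sum_v(\sum_{e\ni v}w_e)^2\le2\mu$. So wvhp all these weights are at least $0.019\mu$.

Every vertex cover of the bipartite graph between $U_i$ and $U_{i+1}$ then has size at least $0.019\mu/0.101\ge3\mu/16$. By König's theorem, this graph has a matching $M_i$ with at least $3\mu/16$ edges.

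In $M_1\cup\dots\cup M_4$, each vertex has at most one neighbour with a higher label and at most one with a lower label. There is no cycle, since its vertex of lowest label would violate this. The union is therefore a linear forest in $G[S\cap U]$ with at least $3\mu/4$ edges. ∎

**Lemma 3.** *If $s,t\ge3$ are integers with $(s-2)(t-2)\ge n/2$, then*
$$
\mathbb P(-s\le Z\le t)\ge\mathbb P(Z\ge-2).
$$

*Proof.* Since $Z$ is symmetric, we may assume that $s\le t$. For $j\ge0$, the numbers $q_j=\mathbb P(Z=j)$ are nonincreasing and satisfy $(n-j)q_j=(n+j+1)q_{j+1}$. Hence $2jq_j=(n+j)q_j-(n+j+1)q_{j+1}$, and telescoping gives $\sum_{j>t}2jq_j=(n-t)q_t$. Therefore
$$
\mathbb P(Z>t)\le\frac n{2t}\,q_t\le(s-2)q_s\le\mathbb P(-s\le Z\le-3),
$$
which implies the claim. ∎

## 4. Hamilton cycles

**Lemma 4.** *Wvhp $G[S]$ is 2-connected.*

*Proof.* Let $C\subseteq V$ have size $c\le\sqrt n$. We first show that $G-C$ is connected. Otherwise its vertices split into two nonempty sets with no edges between them. Write their sizes as $n+2-s$ and $n+2-t$, so that $s+t=c+4$. Every vertex of the first set has at least $s$ neighbours in $C$, and every vertex of the second has at least $t$. Thus $s,t\le c$, and hence $s,t>0$. Counting edges into $C$ gives
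$$
c(n+1)\ge s(n+2-s)+t(n+2-t)\ge(c+4)(n+2)-2c^2,
$$
which contradicts $c^2\le n$.

Moreover, $G-C$ has diameter at most $5$. Otherwise three vertices on a shortest path would have disjoint neighbourhoods in $G-C$, each of size at least $n-\sqrt n$.

So we can greedily join any two nonadjacent vertices of $G$ by $\lfloor\sqrt n/4\rfloor$ internally disjoint paths, each with at most four internal vertices. The interiors of these paths lie in $S$ independently, each with probability at least $1/16$. Wvhp at least two of them do so for every nonadjacent pair, and $|S|\ge3$. Then $G[S]$ is 2-connected. ∎

**Lemma 5.** *Either $S$ is cyclic wvhp, or $G$ has a cut with $e(A)+e(B)=O(n^{1.6})$.*

*Proof.* Wvhp $G[S]$ is 2-connected and (3) holds for all the sets $V$, $N(v)$, $V\setminus N(v)$ and $N(u)\setminus N(v)$, where $u,v\in V$. If every $S$ with these properties is cyclic, we are done. Otherwise fix one that is not.

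The graph $G[S]$ has at most $n+n^{0.6}$ vertices and minimum degree at least $n/2-n^{0.6}$. By Nash-Williams' theorem, it has an independent set $I$ with $|I|\ge n/2-n^{0.6}$.

Choose $v\in I$, and put $A=V\setminus N(v)$, $B=N(v)$ and $T=S\cap A$. Then $I\subseteq T$ and $|T\setminus I|\le2n^{0.6}$, so $e(T)=O(n^{1.6})$. By (3), every vertex $u$ satisfies $d(u,A)=2d(u,T)+O(n^{0.6})$. Using this twice,
$$
\begin{aligned}
2e(A)&=2\sum_{u\in A}d(u,T)+O(n^{1.6})\\
&=2\sum_{u\in T}d(u,A)+O(n^{1.6})=8e(T)+O(n^{1.6}).
\end{aligned}
$$
Thus $e(A)=O(n^{1.6})$. Since $|A|=n-1$, equation (1) gives $e(B)=O(n^{1.6})$ too. ∎

In a graph with its vertices split into two sides, a *missing pair* is a nonadjacent pair with one vertex on each side.

**Lemma 6.** *Let $H$ be a graph with vertex partition $(X,Y)$, where $|Y|\ge2$ and $h=|X|-|Y|\ge0$. Suppose that, for some $r>0$:*

- *$H[X]$ contains a linear forest with $h$ edges;*
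- *every vertex has at least $h+r$ neighbours on the opposite side;*
- *there are fewer than $r|Y|/2$ missing pairs.*

*Then $H$ is Hamiltonian.*

*Proof.* Suppose not. Delete all edges inside $X$ and inside $Y$, except the $h$ forest edges. Then add edges between $X$ and $Y$ for as long as the graph stays non-Hamiltonian. The hypotheses still hold. The forest partitions $X$ into $|Y|$ paths, counting single vertices, so the graph would be Hamiltonian if no pair were missing. Hence some pair is missing.

Let $m(v)$ be the number of missing pairs containing $v$. Consider any missing pair $uv$, with $u\in X$ and $v\in Y$. By maximality, there is a Hamilton path from $u$ to $v$. If $y\in Y$ is a neighbour of $u$, then its predecessor $y^-$ on this path lies in $X$. Also, $y^-$ is not adjacent to $v$, since otherwise $u\dots y^-v\dots yu$ would be a Hamilton cycle. As $u$ has $|Y|-m(u)$ neighbours in $Y$, we obtain
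$$
m(u)+m(v)\ge|Y|.
$$

In particular, some vertex has at least $|Y|/2$ non-neighbours on the opposite side. Every vertex has $m\le|X|-(h+r)=|Y|-r$, so the same inequality shows that each of these non-neighbours has $m\ge r$. This gives at least $r|Y|/2$ missing pairs, a contradiction. ∎

## 5. Proof of the theorem

If $G\in\mathcal G_n$, its defining cut has $k=1$ and $B$ independent. Every cyclic set then satisfies $|S\cap A|\ge|S\cap B|$, that is, $Z\ge-1$. Hence $p(G)\le P_n$.

It remains to prove the lower bounds. They are immediate if $S$ is cyclic wvhp, so assume that the second alternative of Lemma 5 holds.

### Step 1: choosing the cut

Start with a maximum cut $(A,B)$, labelled so that $k\ge0$. Every vertex has at least $(n+1)/2$ neighbours on the opposite side, and $e(A)+e(B)=O(n^{1.6})$. By (1), $k=O(n^{0.6})$. Since $|A||B|\le n^2<e(V)$, there are $O(n^{1.6})$ missing pairs.

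Call a vertex *movable* if it has more than $n^{0.7}$ neighbours on its own side. A *move* transfers one movable vertex to the other side. It changes the number of missing pairs by at most $2n$, and changes each other vertex's number of neighbours across the cut by at most one. So after any $O(n^{0.6})$ moves:

**(a)** $|k|=O(n^{0.6})$, there are $O(n^{1.6})$ missing pairs, and every vertex has at least $n^{0.7}/2$ neighbours on the opposite side.

Write $a=\mu(A)$ and $b=\mu(B)$ for the current cut. We can also arrange that:

**(b)** $k\ge0$ and $a\ge(k+1)n^{0.3}/2$; moreover, if $k=0$, then $b\ge n^{0.3}/2$.

To see this, note that a side of size $n+j$, with $j\ge0$, induces minimum degree at least $j+1$. If it has no movable vertex, the constant weighting $n^{-0.7}$ shows that its value of $\mu$ is at least $(j+1)n^{0.3}/2$.

Make moves from $A$ to $B$ until $k=0$ or $A$ has no movable vertex. If we stop with $k\ge1$, then (b) holds. If we stop with $k=0$, relabel the sides so that $a\ge b$. Lemma 1 then gives $a\ge\sqrt n/2$. If $B$ has no movable vertex, (b) holds. Otherwise make one move from $B$ to $A$. This gives $k=1$ and does not decrease $a$, so again (b) holds.

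We made $O(n^{0.6})$ moves, so the resulting cut satisfies both (a) and (b). Fix this cut.

### Step 2: a sufficient condition for being cyclic

By (a) and (3), wvhp both $S\cap A$ and $S\cap B$ have size $n/2+O(n^{0.6})$, and every vertex has at least $n^{0.7}/4-n^{0.6}$ neighbours in $S$ on the opposite side. Then $G[S]$ satisfies the last two hypotheses of Lemma 6, with $r=n^{0.7}/5$ and with $X$ the larger of these two sets.

Recall that $|S\cap A|-|S\cap B|=Z+k$. Thus, outside an event of negligible probability, $S$ is cyclic whenever
$$
-k-\ell(S\cap B)\le Z\le\ell(S\cap A)-k. \tag{4}
$$

### Step 3: the probability of (4)

Put
$$
s=\left\lfloor\tfrac34b+k-n^{0.1}\right\rfloor,
\qquad
t=\left\lfloor\tfrac34a-k-n^{0.1}\right\rfloor.
$$
By Lemma 2, wvhp the lower endpoint in (4) is at most $-s$ and the upper endpoint is at least $t$. By (b), $t=(\frac34-o(1))a$. Below, $\eta_n$ denotes a negligible error.

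**Case 1: $b+k\ge n^{0.2}$.** Since also $a\ge n^{0.3}/2$, the right-hand side in Lemma 1 is $(1+o(1))\,a(b+k)$. Hence $a(b+k)\ge(1-o(1))n$. Also $s\ge(\frac34-o(1))(b+k)$. Therefore $s,t\ge3$ and
$$
(s-2)(t-2)\ge\left(\tfrac9{16}-o(1)\right)n\ge n/2.
$$
Lemma 3 now gives
$$
p(G)\ge\mathbb P(-s\le Z\le t)-\eta_n\ge\mathbb P(Z\ge-2)-\eta_n\ge P_n+g_n-\eta_n.
$$

**Case 2: $b+k<n^{0.2}$.** Here (b) forces $k\ge1$, and Lemma 1 gives $a=\Omega(n^{0.8})$. So $t=\Omega(n^{0.8})$, and the upper inequality in (4) holds wvhp. Consequently,
$$
p(G)\ge\mathbb P\big(Z\ge-k-\ell(S\cap B)\big)-\eta_n.
$$
The probability on the right is at least $P_n$. It is at least $P_n+g_n$ if $k\ge2$. By (2), the same is true if $k=1$ and $B$ contains an edge $uv$.

In the only remaining situation, $k=1$ and $B$ is independent. Regularity then forces every vertex of $B$ to be adjacent to all $n+1$ vertices of $A$, and forces $G[A]$ to be 2-regular. Thus $G\in\mathcal G_n$.

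We have shown that $p(G)\ge P_n-\eta_n$ always, and that $p(G)\ge P_n+g_n-\eta_n$ unless $G\in\mathcal G_n$. Since $\eta_n=o(g_n)$ and $\mathcal G_n$ is nonempty, the theorem follows. ∎

**Remark (the gap is sharp).** Take a graph in $\mathcal G_n$ with its defining cut. Choose distinct $u,v\in B$ and distinct nonadjacent $u',v'\in A$, and replace the edges $uu',vv'$ by $uv,u'v'$. The new graph $G'$ is $(n+1)$-regular. For large $n$ it has no independent set of size $n-1$, so $G'\notin\mathcal G_n$.

The only edge inside $B$ is $uv$. Hence every cyclic set of $G'$ either has $Z\ge-1$, or has $Z=-2$ and contains $u$ and $v$. By (2), $p(G')\le P_n+g_n$. The minimum of $p$ outside $\mathcal G_n$ is therefore
$$
\frac12+\frac{7/4+o(1)}{\sqrt{\pi n}}.
$$
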